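\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathcal B}
\newcommand{\Hs}{\mathcal H}
\newcommand{\eps}{\epsilon}
\newcommand{\lo}[1]{\|#1\|_{\mathrm{lo}}}

\title{Super-Resolution up to the Degrees-of-Freedom Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines how many randomly placed point sources can be super-resolved. We observe the $n$ Fourier coefficients of a superposition of spikes in dimension $d\ge2$ that lie in a convex aperture with cut-off $f_c$. A spike has $d$ coordinates and an amplitude, so one cannot hope to recover more than $n/(d+1)$ of them. We prove that this count is the exact threshold when the locations form a Poisson process, and also when they are arbitrary points of prescribed local density subject to an arbitrarily small random jitter. No minimum separation is assumed. Below the threshold, all spikes are recovered from exact data in $n^{1+o(1)}$ operations, and a quasi-polynomial algorithm recovers them from noisy data with polynomial noise amplification. Above it, the data from a generic real signal do not determine a single location. As a consequence we obtain the critical separation for jittered sources in every dimension. It equals $\frac12(d+1)^{1/d}/f_c$ for a cubic aperture and $(2\sqrt3/\pi)^{1/2}/f_c\approx1.0501/f_c$ for a circular one.
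\end{abstract}

\section{Introduction}

\subsection{Super-resolution}

A microscope or a telescope transmits only the spatial frequencies below a cut-off $f_c$, and so blurs every feature smaller than $\lambda_c=1/f_c$. When the scene consists of point sources, such as stars or fluorescent molecules, their positions can nevertheless be computed with a precision far better than $\lambda_c$. This ceases to be possible when the scene is too crowded. The basic question of the subject is where the transition occurs.

Cand\`es and Fernandez-Granda \cite{CFG} approached this question through the minimum distance between sources. They proved that total-variation minimization is exact at separation $2\lambda_c$ on the line and $2.38\lambda_c$ in the plane. They compared the number of spikes allowed on the line with the bound given by counting parameters, and asked for the critical separation of their method. If all methods are allowed, the threshold for stable recovery on the line is asymptotically $\lambda_c$ \cite{Moitra}, which matches the parameter count. For images the situation is quite different. The planar theorem of \cite{CFG} covers fewer than $n/22$ spikes, where $n$ is the number of measurements, whereas counting suggests $n/3$. Moreover, uniformly random sources violate any such separation condition once there are many more than $\sqrt n$ of them.

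This paper shows that the parameter count is the right answer in every dimension as soon as the locations contain a little randomness. It is the threshold for exact recovery, for stable recovery and for efficient recovery.

\subsection{Models and methods}

Let $d\ge2$, let $\Omega\subset\R^d$ be a convex body symmetric about the origin, and let $f_c$ be a large integer. The signal is a measure $x=\sum_ja_j\delta_{t_j}$ on $\T^d=\R^d/\Z^d$, and we observe
\begin{equation}\label{eq:data}
y(k)=\sum_j a_je^{-i2\pi\langle k,t_j\rangle},\qquad k\in f_c\Omega\cap\Z^d .
\end{equation}
We write $y=\mathcal F_nx$, where $n\sim|\Omega|f_c^d$ is the number of frequencies. The amplitudes are complex and obey $a_0\le|a_j|\le1$ for a fixed $a_0>0$. Densities are measured in spikes per resolution cell, that is, per cube of side $\lambda_c$.

\begin{definition}[Random signals]\label{def:model}
A random signal of density $\rho$ is drawn from either of the following models.
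\begin{itemize}
\item[(P)] The $t_j$ form a Poisson process of intensity $\rho f_c^d$. The amplitudes are i.i.d.\ and independent of the locations.
\item[(J)] $t_j=u_j+\tau\lambda_cw_j$, where the $w_j$ are independent and uniform in $[0,1]^d$. The amplitudes and the nominal positions $u_j$ are deterministic and unknown, and every cube of side $\ell_0\lambda_c$ contains at most $\rho\ell_0^d$ nominal positions. Here $\tau\in(0,1]$ and $\ell_0>0$ are arbitrary constants.
\end{itemize}
\end{definition}

In model (J) the nominal positions may form lattices, lie on curves or coincide, and the jitter may be as small a fraction of $\lambda_c$ as one likes. Throughout, the algorithms and the constants $c,C>0$ may depend on $d,\Omega,\rho,a_0,\tau,\ell_0$, and all statements are for sufficiently large $f_c$. An \emph{operation} is an arithmetic operation, a comparison, or an evaluation of one of a few fixed smooth functions. An estimate has \emph{error at most $e$} if it has the right number of spikes and, after relabeling, $|\hat a_j-a_j|+f_c|\hat t_j-t_j|\le e$ for all $j$. The critical density is
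\[
\rho_*=\frac{|\Omega|}{d+1},
\]
which corresponds to $n/(d+1)$ spikes.

\begin{theorem}\label{thm:main}
Let $x$ be a random signal of density $\rho<\rho_*$. There is an algorithm which uses $n\exp(C\sqrt{\log n})$ operations and, with probability at least $1-1/n$, recovers $x$ from $\mathcal F_nx$ with error at most $\exp(-e^{\sqrt{\log n}})$. On the same event, a Newton iteration started at its output converges geometrically to $x$, at polynomial cost per step.
\end{theorem}

The algorithm reads the data to only $n^{o(1)}$ digits. On the other side of $\rho_*$ the failure is complete, even for positive amplitudes.

\begin{theorem}\label{thm:converse}
Let $\rho>\rho_*$ and consider signals with $N\ge\rho f_c^d$ spikes and real amplitudes. For almost every such signal, any sufficiently small change of any one spike can be compensated by the others so that the data stay the same. If a measurable rule assigns a finite list of locations to each data vector, then for almost every signal the list contains none of the true locations.
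\end{theorem}

The converse is elementary. The positive results rest on three ideas.
\begin{enumerate}
\item Below $\rho_*$, values and gradients at the random locations can be interpolated by bandlimited functions of moderate norm. We prove this by continuing a determinant analytically from a periodic configuration to the random one.
\item Any measure that fits the blurred image on a window, and whose support has the same interpolation property, agrees with the signal at the center of the window. Exhaustive search on windows of constant size therefore recovers most spikes.
\item The regions where this search fails can be filled in from the outside by linear algebra, one scale at a time.
\end{enumerate}

\subsection{The critical separation}

Measure distances in a norm with unit ball $B$, and let $\Theta$ be the largest density of a packing of $\R^d$ by translates of $B$. The largest asymptotic number of $\Delta\lambda_c$-separated points per resolution cell is $\Theta/|\frac\Delta2B|$. This equals $\rho_*$ at
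\[
\Delta_*=2\left(\frac{(d+1)\,\Theta}{|\Omega|\,|B|}\right)^{1/d}.
\]
Taking $\ell_0$ large in model (J) gives the following.

\begin{corollary}\label{cor:sep}
Fix any jitter $\tau\in(0,1]$. If $\Delta>\Delta_*$, then Theorem \ref{thm:main} and Theorem \ref{thm:noise} below hold for all $\Delta\lambda_c$-separated nominal positions. If $\Delta<\Delta_*$, there are $\Delta\lambda_c$-separated nominal positions for which any method, for almost all real amplitudes, almost surely recovers no location.
\end{corollary}

In the geometry of \cite{CFG} we have $\Omega=B=[-1,1]^d$ and $\Theta=1$, so that
\[
\Delta_*=\tfrac12(d+1)^{1/d}.
\]
This is about $0.866$ in the plane and tends to the Nyquist value $1/2$ as $d$ grows. For a circular aperture and Euclidean distance in the plane, $\Theta=\pi/\sqrt{12}$ by Thue's theorem \cite{Rogers}. The diffraction limit for jittered sources is therefore
\[
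\Delta_*=\big(2\sqrt3/\pi\big)^{1/2}\approx1.0501 .
\]
In these units Abbe's criterion is $1$ and Rayleigh's is about $1.22$.

\subsection{Stability}

Suppose now that $y=\mathcal F_nx+z$. The noise $z$ may be chosen adversarially after the signal is drawn. We measure it by
\[
\delta=n^{-1}\|\mathcal F_n^*z\|_{L^\infty}\le\max_k|z(k)|,
\]
which is the size of the noise in the image relative to the peak produced by a unit spike.

\begin{theorem}\label{thm:noise}
Let $x$ be a random signal of density $\rho<\rho_*$.
\begin{itemize}
\item[(i)] There is an estimator which, with probability at least $1-1/n$, has error at most $n^C\delta$ for every noise vector with $\delta\le n^{-C}$. It is computed by $\exp((\log n)^C)$ operations followed by the Newton iteration.
\item[(ii)] Let $p>0$ be small and fixed. There is an algorithm using $O_p(n\log n)$ operations which outputs a list of spikes for each resolution cell. For each cell, with probability at least $1-p$, the list matches the signal in that cell to within $p$ whenever $\delta\le p^C$.
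\end{itemize}
\end{theorem}

In (ii), matching means that each spike of the list or of the signal that lies in the cell is paired with a spike of the other, with error at most $p$. The noise level there does not depend on $f_c$. Thus the threshold $\rho_*$ is also attained at a fixed signal-to-noise ratio if one may lose a small fraction of the sources.

\subsection{Randomness is needed}

These theorems are false for worst-case locations. Let $\zeta=(\sqrt3-1)/4$, and put unit masses at the rotations of $(\sqrt3\zeta,\zeta)$ by multiples of $\pi/2$, repeated with period $\Z^2$. These are the vertices of the snub square tiling, and their minimum distance is $(\sqrt3-1)/\sqrt2$. Reflection in a coordinate axis gives a different measure. Every $k\in\Z^2$ with $|k|<\sqrt5$ lies on an axis or a diagonal, so its reflection is also one of its rotations. The two measures therefore have the same Fourier coefficients at all such $k$. After rescaling, they produce identical data through a circular aperture at any separation below
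\[
\sqrt{10-5\sqrt3}\;\lambda_c\approx1.157\,\lambda_c .
\]
This exceeds $\Delta_*\lambda_c$. Corollary \ref{cor:sep} says that a small jitter removes every obstruction of this kind.

\subsection{Comparison with related work}

In one dimension, Donoho \cite{Donoho} related the stability of super-resolution on a lattice to the Beurling density of the support. Fernandez-Granda \cite{FG} lowered the constant of \cite{CFG} to $1.26$, and Moitra \cite{Moitra} found the sharp separation for stable recovery.

The closest work in the plane is that of Chen and Moitra \cite{CM} on the circular aperture. They give an efficient algorithm above $1.53\lambda_c$ and exponentially ill-conditioned examples below $\sqrt{4/3}\,\lambda_c\approx1.155\lambda_c$, and they ask for matching bounds. Hockmann and Kunis \cite{HK,Hockmann} establish good conditioning above the Rayleigh distance. Corollary \ref{cor:sep} gives matching bounds in the smoothed sense of Spielman and Teng \cite{ST}. It does not settle the worst-case question. Clustered sources in several dimensions are studied in \cite{KN,DB}, with bounds that depend on the size and geometry of the clusters. Diab and Batenkov \cite{DB} point out that generic clusters are better conditioned than collinear ones.

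Without noise, algebraic methods of Prony type recover about $n/2^d$ generic spikes from a cube of frequencies \cite{JST}. Generic uniqueness essentially up to the parameter count is known through tensor methods and the theory of secant varieties \cite{AH,SDL,ABGO}, so uniqueness by itself is not our contribution. To our knowledge, neither a polynomial-time algorithm nor a polynomial bound on noise amplification was known near the parameter count for any $d\ge2$.

Several of our tools are classical. Setting aside a little bandwidth and spending it on multipliers goes back to Beurling \cite{Beurling}. The link between interpolation of gradients and identifiability is Terracini's lemma. The induction over scales follows the multiscale analysis of random Schr\"odinger operators \cite{FS,DK}.

\subsection{Organization of the paper}

Section \ref{sec:interp} proves the interpolation estimate. Section \ref{sec:stab} derives local uniqueness and Theorem \ref{thm:noise}. Section \ref{sec:fast} proves Theorem \ref{thm:main}, and Section \ref{sec:conv} proves Theorem \ref{thm:converse}. Section \ref{sec:disc} discusses what remains open. Two auxiliary lemmas are proved in the Appendix.

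\section{Interpolation at Random Points}\label{sec:interp}

From now on we rescale space by $f_c$. Thus $\lambda_c=1$, and $x$ is a measure on $\R^d$ with period $f_c$ in each coordinate. We write $Q_r=[-r,r]^d$ and $DF=(F,\nabla F)$.

\subsection{Stable sets}

For $0<\alpha\le1$, let $\B_\alpha$ be the space of bounded real functions with spectrum in $\alpha\Omega$, and let $\Hs_\alpha=\B_\alpha\cap L^2$. We use the following standard facts without comment. We have $\B_\alpha\B_\beta\subset\B_{\alpha+\beta}$. The first and second derivatives of $F\in\B_\alpha$ are bounded by $C\|F\|_\infty$, and $F$ extends to an entire function with $|F(t+it')|\le e^{C|t'|}\|F\|_\infty$. On $\Hs_\alpha$ we have $\|F\|_\infty\le C\|F\|_2$.

\begin{definition}
For a finite set $X$, let $G_\alpha(X)$ be the Gram matrix of the $(d+1)|X|$ functionals on $\Hs_\alpha$ given by the coordinates of $DF(s)$, $s\in X$. We call $X$ \emph{$(\alpha,M)$-stable} if $G_\alpha(X)\succeq M^{-2}I$. Equivalently, every real vector $v$ equals $DF|_X$ for some $F\in\Hs_\alpha$ with $\|F\|_2\le M\|v\|_2$.
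\end{definition}

Up to sign, the entries of $G_\alpha(X)$ are derivatives of $\int_{\alpha\Omega}e^{i2\pi\langle\xi,t\rangle}d\xi$ at $t=s-s'$. Subsets of a stable set are stable, and its points are at least $c/M$ apart. If $M$ is large and $|X|\le M$, then moving each point by at most $M^{-4}$ changes $G_\alpha(X)$ by $O(M^{-3})$ in norm. Such a perturbation takes $(\alpha,M/2)$-stable sets to $(\alpha,M)$-stable sets.

All estimates involve a large integer $L$, and we set
\begin{equation}\label{eq:scales}
\gamma=\frac1{10d},\qquad \ell=L^{1+\gamma},\qquad \eps=\exp(-L^{1+\gamma/2}).
\end{equation}
Any fixed positive power of $\eps$ is negligible compared with any $e^{-CL}$. Given a small constant $\eta>0$, we fix an even Schwartz function $\phi\in\Hs_\eta$ with $\hat\phi\ge0$, $\phi(0)=1$ and
\begin{equation}\label{eq:decay}
|D\phi(t)|\le C\exp(-|t|^{1-\gamma/3}).
\end{equation}
One may take for $\hat\phi$ a bump function in a Gevrey class of order close to one. Then $|\phi|\le1$, $1-\phi(t)\ge c\min(1,|t|^2)$, and $|D\phi(t)|\le\eps^2$ for $|t|\ge\ell/2$.

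Partition $\R^d$ into \emph{tiles}, which are cubes of side $L^{2/3}$. A family of points has \emph{tile density} at most $\rho$ if every tile contains at most $\rho L^{2d/3}$ of them.

\begin{proposition}\label{prop:interp}
Fix $\alpha\in(0,1]$, $\rho<\alpha^d\rho_*$ and $K\ge1$. Let $\{u_j\}$ be at most $L^K$ points of tile density at most $\rho$, and let $t_j=u_j+\tau w_j$ with $w_j$ independent and uniform in $[0,1]^d$. For large $L$, the set $T=\{t_j\}$ is $(\alpha,e^{600L})$-stable with probability at least $1-e^{-2L}$.
\end{proposition}

\subsection{Proof of Proposition \ref{prop:interp}}

Choose $\eta$ so small that $\alpha_0=\alpha-9\eta$ is positive and obeys $\rho<\alpha_0^d\rho_*$. The proof uses five lemmas. In the first two, $M$ is large and all bandwidths are at most one. An \emph{$M$-peak} at $s\in X$ is a function $F$ with
\[
F(s)=1,\qquad \|F\|_\infty\le M,\qquad |DF|\le M^{-3}\ \text{on }X\setminus\{s\}.
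\]
An \emph{exact peak} at $s$ is a function with $F(s)=1$ and $DF=0$ on $X\setminus\{s\}$.

\begin{lemma}\label{lem:peak}
If $|X|\le M$ and every point of $X$ has an $M$-peak in $\B_\beta$, then $X$ is $(\beta+\eta,M^3)$-stable.
\end{lemma}

\begin{lemma}\label{lem:union}
Let $X$ be $(\beta,M)$-stable and $Y$ be $(\beta',M)$-stable. If $|X|+|Y|\le M$ and $\operatorname{dist}(X,Y)\ge1/M$, then $X\cup Y$ is $(\beta+\beta'+2\eta,M^{21})$-stable.
\end{lemma}

The next lemma is the place where the parameter count enters.

\begin{lemma}\label{lem:periodic}
Let $\rho'<\beta^d\rho_*$. For every large $\ell_1$, the torus $\R^d/\ell_1\Z^d$ contains a set of $\lceil\rho'\ell_1^d\rceil$ points, each of which has a periodic exact peak in $\B_\beta$.
\end{lemma}

We also need a small-ball estimate for analytic functions.

\begin{lemma}\label{lem:ball}
Let $w$ be uniform in a cube $Q\subset\R^N$ of side $\tau$. Let $w^*\in\R^N$ be within $\ell_\infty$ distance $R\ge\tau$ of every point of $Q$. Let $f$ be entire, with $f(w^*)\ne0$ and
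\[
|f(w^*+\zeta(w-w^*))|\le e^H|f(w^*)|\qquad(w\in Q,\ \zeta\in\mathbb C,\ |\zeta|\le6).
\]
Then for $0<p\le1/2$, we have $|f(w)|\ge(p\tau/(NR))^{CH}|f(w^*)|$ with probability at least $1-p$, where $C$ is absolute.
\end{lemma}

Counting dimensions yields functions that vanish to second order on $T$, but says nothing about where they are large. The main lemma provides one that is large near any given nominal position. Put $r=L^{1-\gamma}$.

\begin{lemma}\label{lem:holes}
In the setting of Proposition \ref{prop:interp}, fix $j$. With probability at least $1-\exp(-cL^{1.4})$ there are $s\in u_j+Q_r$ and $F\in\B_{\alpha_0+3\eta}$ such that
\begin{equation}\label{eq:holes}
F(s)=1,\qquad\|F\|_\infty\le e^r,\qquad|DF(t_i)|\le\eps^{1/2}\quad\text{for all }i .
\end{equation}
\end{lemma}

We now prove the proposition. Put $m=\lceil L^{1-\gamma/2}\rceil$, and note that $m\log L=o(L)$.

\emph{Small subsets.} Let $\Pi_j=\prod_{i\ne j}\max(1,L^{-K}/|t_i-t_j|)$. Given $t_j$, the factors are independent. Since $d\ge2$, each has mean at most $1+CL^{-Kd}$, so $\mathbb E\Pi_j\le C$. Outside an event of probability $CL^Ke^{-3L}$, all $\Pi_j$ are at most $e^{3L}$, and in particular $T$ is $e^{-4L}$-separated. For an index set $S$ with $|S|\le m$ and for $j\in S$, define
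\[
E_{S,j}(t)=\prod_{i\in S\setminus\{j\}}\phi\Big(\frac{t-t_j}m\Big)\Big(1-\frac{\langle t-t_j,t_i-t_j\rangle}{|t_i-t_j|^2}\Big)^2 .
\]
This function lies in $\B_\eta$ and is an exact peak at $t_j$ for $\{t_i\}_{i\in S}$. Its $i$th factor is at most $C(1+m/|t_i-t_j|)^2$ in magnitude. Hence
\begin{equation}\label{eq:small}
\|E_{S,j}\|_\infty\le(CmL^K)^{2m}\Pi_j^2\le e^{7L}.
\end{equation}

\emph{Every set of $m$ points contains a point with a peak.} Let $|S|=m$. Call $j\in S$ \emph{visible} if some $F\in\B_{\alpha_0+3\eta}$ obeys
\[
|F(t_j)|\ge e^{-L},\qquad\|F\|_\infty\le e^r,\qquad|DF(t_i)|\le\eps^{1/2}\quad(i\notin S).
\]
Let $\mathcal A_S$ be the event that for each $j\in S$ there are $s$ and $F$ as in \eqref{eq:holes}, with the last inequality required only for $i\notin S$. This event depends only on $(t_i)_{i\notin S}$. Condition on these points, suppose that $\mathcal A_S$ holds, and fix such a pair $(s,F)$ for each $j\in S$. Lemma \ref{lem:ball} with $N=d$, $w^*=s$, $R=r+1$ and $H=Cr$ gives
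\[
\mathbb P\big(|F(t_j)|<e^{-L}\big)\le Cr\exp(-cL/r)\le\exp(-c'L^\gamma).
\]
These $m$ events are conditionally independent. The probability that, for some $S$, the event $\mathcal A_S$ holds but no index is visible is therefore at most
\[
L^{Km}\exp(-c'mL^\gamma)\le\exp(-cL^{1+\gamma/2}).
\]
By Lemma \ref{lem:holes}, all the $\mathcal A_S$ hold simultaneously outside an event of probability $L^K\exp(-cL^{1.4})$. The exceptional probabilities add up to less than $e^{-2L}$.

\emph{Conclusion.} If $j\in S$ is visible, then $FE_{S,j}/F(t_j)\in\B_{\alpha_0+4\eta}$ is an $e^{9L}$-peak at $t_j$ for the whole set $T$. Let $T_1$ consist of the points that have such a peak. It meets every subset of size $m$, so $T_2=T\setminus T_1$ has fewer than $m$ points. By Lemma \ref{lem:peak} and \eqref{eq:small}, $T_1$ is $(\alpha_0+5\eta,e^{27L})$-stable and $T_2$ is $(2\eta,e^{27L})$-stable. Lemma \ref{lem:union} shows that $T$ is $(\alpha,e^{567L})$-stable. \qed

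\subsection{Proofs of Lemmas}

Lemma \ref{lem:ball} is proved in Appendix \ref{app:ball}.

\subsubsection{Proof of Lemma \ref{lem:peak}}

Let $F_s$ be the peak at $s$. Multiply $F_s(t)\phi(t-s)$ by each of the affine functions
\begin{equation}\label{eq:affine}
1-\langle\nabla F_s(s),t-s\rangle,\qquad(t-s)_1,\ \dots,\ (t-s)_d .
\end{equation}
The products lie in $\Hs_{\beta+\eta}$ and have $L^2$ norm at most $CM^2$. The matrix of their values and gradients on $X$ differs from the identity by $O(M^{-2})$ in each entry, hence by $O(1/M)$ in norm. Inverting it, we interpolate any $v$ by a function of norm at most $CM^{5/2}\|v\|_2$. \qed

\subsubsection{Proof of Lemma \ref{lem:union}}

Fix $s\in Y$ and put $\chi=1-\phi(\cdot-s)$. On $X$ we have $\chi\ge cM^{-2}$ and $|D(1/\chi)|\le CM^4$. Choose $F\in\Hs_\beta$ with $DF=D(1/\chi)$ on $X$ and $\|F\|_\infty\le CM^{11/2}$. Then $1-\chi F$ equals one at $s$ and vanishes with its gradient on $X$. Multiplying it by an exact peak at $s$ for $Y$, of norm at most $CM$, gives an $M^7$-peak for $X\cup Y$ in $\B_{\beta+\beta'+\eta}$. Points of $X$ are treated symmetrically, and Lemma \ref{lem:peak} applies. \qed

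\subsubsection{Proof of Lemma \ref{lem:periodic}}

The $\ell_1$-periodic functions in $\B_\beta$ form a real space of dimension $(1+o(1))\beta^d|\Omega|\ell_1^d$, which exceeds $(d+1)\lceil\rho'\ell_1^d\rceil$. Choose the points independently and uniformly. Given all points but one, some nonzero function in this space vanishes with its gradient at each of them. Almost surely it does not vanish at the remaining point. \qed

\subsubsection{Proof of Lemma \ref{lem:holes}}

Write $G=G_{\alpha_0+2\eta}$. For any ordering of its indices, the determinant of a Gram matrix is the product of its \emph{pivots}, which are the squared distances from each vector to the span of the preceding ones.

\emph{A reference configuration.} Fix $\rho'\in(\rho,\alpha_0^d\rho_*)$ and a large constant $\ell_1$. Let $X\subset\R^d$ be the periodic set given by Lemma \ref{lem:periodic} with $\beta=\alpha_0$. For $s\in X$, multiply the periodic peak by
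\[
\prod_{i=1}^d\left(\frac{\sin(\pi(t-s)_i/\ell_1)}{\pi(t-s)_i/\ell_1}\right)^2\in\B_\eta .
\]
This gives an exact peak at $s$ for the infinite set $X$. The construction \eqref{eq:affine} then yields functions in $\Hs_{\alpha_0+2\eta}$ of bounded norm that are biorthogonal to the values and gradients on $X$. All pivots are therefore at least $c$, and
\begin{equation}\label{eq:ref}
\det G(X')\ge e^{-C|X'|}\qquad\text{for every finite }X'\subset X .
\end{equation}

\emph{The random determinant.} Let $I$ be the set of indices with $u_i\in u_j+Q_\ell$. We add auxiliary points, called probes. Their nominal positions are the points of $\ell_2\Z^d$ in $u_j+Q_{r-1}$, where $\ell_2$ is a constant with $\rho+\ell_2^{-d}<\rho'$, and they are jittered independently. There are at least $cr^d$ probes. Let $w$ list the points $t_i$, $i\in I$, and the probes. It has $O(\ell^d)$ coordinates.

In each tile these nominal positions are outnumbered by the points of $X$. We can thus assign to them distinct points of $X$ in the same tile, which form a configuration $w^*$. Apply Lemma \ref{lem:ball} to $f=\det G$ with $R=L^{2/3}+1$. At the complex arguments in that lemma, each entry of $G$ is at most $e^{CR}$. By \eqref{eq:ref} we may take $H=C\ell^dL^{2/3}$. Hence, with probability at least $1/2$,
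\begin{equation}\label{eq:median}
Z:=\log\det(G(w)+\eps^2I)\ge\log\det G(w)\ge-C\ell^dL^{2/3}\log L .
\end{equation}
Every pivot of $G(w)+\eps^2I$ lies in $[\eps^2,C]$. Ordering a given point last, we see that moving it changes $Z$ by at most $C\log(1/\eps)\le C\ell$. The bounded differences inequality \cite{McD} gives
\[
\mathbb P(|Z-\mathbb EZ|\ge\lambda)\le2\exp(-c\lambda^2/\ell^{d+2}).
\]
Take $\lambda=\frac13\ell^dL^{0.7}$. Then \eqref{eq:median} forces $\mathbb EZ\ge-2\lambda$. Since $d\ge2$, it follows that $Z\ge-\ell^dL^{0.7}=-L^{d+0.8}$ with probability at least $1-\exp(-cL^{1.4})$.

\emph{A good probe.} Work on this event and order the probes last. If the pivot of the value functional were less than $e^{-r}$ at every probe, then $Z\le C\ell^d-cr^{d+1}$. This is impossible because $r^{d+1}\ge L^{d+0.85}$. So this pivot is at least $e^{-r}$ at some probe $s$. Deleting the other probes can only increase it. By the Woodbury identity it then equals
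\[
\eps^2+\sup_{F\in\Hs_{\alpha_0+2\eta}}\frac{F(s)^2}{\|F\|_2^2+\eps^{-2}\sum_{i\in I}|DF(t_i)|^2}.
\]
We obtain $F_0$ with $F_0(s)=1$, $\|F_0\|_2\le2e^{r/2}$ and $|DF_0(t_i)|\le2\eps e^{r/2}$ for $i\in I$. The points $t_i$ with $i\notin I$ are at distance at least $\ell/2$ from $s$. Hence $F=F_0\,\phi(\cdot-s)$ obeys \eqref{eq:holes}. \qed

\section{Stability}\label{sec:stab}

Stable interpolation rules out competitors that are close to the signal. This section rules out the distant ones, using only a window of the image.

\subsection{A local test}

Fix $\rho_1>\rho$ and $\eta>0$ such that $\alpha=1-5\eta$ is positive and $\rho_1<\alpha^d\rho_*$. Let $\phi$ be the window for this $\eta$. We keep \eqref{eq:scales} and set
\[
M=2e^{600L},\qquad b=L^2,\qquad W=L^3,
\]
always with $12W<f_c$. Let $\psi$ be a real even Schwartz function obeying \eqref{eq:decay}, with $\hat\psi$ supported in $\Omega$ and equal to one on $(1-\eta)\Omega$. Choose $h$ such that $1/h$ is an integer and $2\Omega\subset(-1/h,1/h)^d$. We call the points of $h\Z^d$ \emph{pixels} and the points of $\Z^d$ \emph{sites}. One fast Fourier transform computes
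\[
g(t)=f_c^{-d}\sum_k\hat\psi(k/f_c)\,y(k)\,e^{i2\pi\langle k,t\rangle/f_c}=(\psi*x)(t)+O(\delta)
\]
at all pixels.

If $\omega$ is a finite measure and $f\in\B_{1-\eta}$ is a Schwartz function, Poisson summation gives
\begin{equation}\label{eq:quad}
\int f\,d\omega=h^d\sum_{t\in h\Z^d}f(t)\,(\psi*\omega)(t).
\end{equation}
Let $\lo\omega$ be the maximum of $|\psi*\omega|$ over the pixels in $Q_W$. For $F\in\B_{1-2\eta}$ and $s\in Q_{W/2}$, \eqref{eq:quad} implies
\begin{equation}\label{eq:test}
\Big|\int F(t)\phi(t-s)\,d\omega(t)\Big|\le C\|F\|_\infty\big(\lo\omega+\eps^2\|\omega\|_{\mathrm{TV}}\big).
\end{equation}

An atomic measure is \emph{admissible} if it has at most $L^{4d}$ atoms, all in $Q_{7W}$, its amplitudes have modulus in $[a_0/2,2]$, and its support is $(\alpha,M)$-stable. Two atomic measures are \emph{$e$-paired on $Q_r$} if there is a bijection between subsets of their supports which covers all atoms of either measure in $Q_r$ and moves points by at most $e$. They are \emph{$e$-close on $Q_r$} if, in each pair, the distance plus the difference of the amplitudes is at most $e$.

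Let $\mu$ be the part of $x$ whose nominal positions lie in $Q_{6W}$. We view model (P) as a jitter, with $\tau=1$, of Poisson nominal positions.

\begin{proposition}\label{prop:local}
There is a constant $A$ such that, for large $L$, the following hold with probability at least $1-e^{-L}$.
\begin{itemize}
\item[(i)] The measure $\mu$ has at most $L^{4d}$ atoms, and its support is $(\alpha,M/2)$-stable.
\item[(ii)] If $\eps\le\sigma\le e^{-AL}$, every admissible $\nu$ with $\lo{\nu-\mu}\le\sigma$ is $M^4\sigma$-close to $\mu$ on $Q_1$.
\end{itemize}
\end{proposition}

We say that $\nu$ \emph{passes the test} with tolerance $\sigma$ if it is admissible and $|\psi*\nu-g|\le\sigma/2$ at the pixels in $Q_W$. This can be checked in $L^C$ operations. Suppose that (i) and (ii) hold and that
\begin{equation}\label{eq:cleanlocal}
|g-\psi*\mu|\le\sigma/4\quad\text{at the pixels in }Q_W .
\end{equation}
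Then every measure that passes is $M^4\sigma$-close to $\mu$ on $Q_1$. Moreover, rounding the locations and amplitudes of $\mu$ to a grid of step $\sigma^2$ gives a measure that passes. Exhaustive search therefore finds one in $\exp(L^C)$ operations. The same applies around every site.

\subsection{Proof of Theorem \ref{thm:noise}}\label{sec:polish}

Let $\sigma=e^{-A'L}$, where $A'\ge A$ is a large constant, and assume $\delta\le\sigma^2$. We run the exhaustive search around each of the $f_c^d$ sites.

For (ii), take $L=\lceil\log(2/p)\rceil$. By \eqref{eq:decay}, the supremum of $|\psi*(x-\mu)|$ on $Q_W$ has expectation at most $\exp(-L^{5/2})$. So \eqref{eq:cleanlocal} fails with probability at most $e^{-L}$, and Proposition \ref{prop:local} gives the claim.

For (i), take $L=\lceil3\log n\rceil$. With probability $1-O(n^{-2})$, the conclusions of Proposition \ref{prop:local} hold at every site and $x$ has $O(n)$ spikes per period. Then \eqref{eq:cleanlocal} holds at every site. From the output at each site $v$, keep the atoms in $v+Q_1$, and discard duplicates within distance $2M^4\sigma$. Since the spikes are $c/M$-separated, the resulting estimate has error at most $M^4\sigma$.

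It remains to describe the Newton iteration. Let $\Phi$ map the real parameter vector $\vartheta=(\operatorname{Re}a_j,\operatorname{Im}a_j,t_j)_j$ to the Fourier data, and let $\vartheta_*$ be the true value. Near $\vartheta_*$, the first two derivatives of $\Phi$ are bounded by $n^C$. A tangent vector $\dot\vartheta$ acts on a function $f$ by
\[
\sum_j\dot a_jf(t_j)+a_j\langle\dot t_j,\nabla f(t_j)\rangle,
\]
where the sum includes periodic copies. For Schwartz $f\in\B_1$ this is at most $C\|f\|_1\|\Phi'(\vartheta_*)\dot\vartheta\|$, by Poisson summation. Take the largest of the coefficients $\dot a_j$ and $a_j(\dot t_j)_i$. Let $f=F\phi(\cdot-t_j)$, where $F$ interpolates the corresponding coordinate vector in the window around the site nearest to $t_j$. The sum equals this coefficient up to a relative error $O(Mn\eps^2)$. Hence the smallest singular value of $\Phi'(\vartheta_*)$ is at least $n^{-C}$, with $C$ independent of $A'$.

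Starting at an estimate $\vartheta_0$, iterate
\[
\vartheta_{i+1}=\vartheta_i-\Phi'(\vartheta_0)^\dagger\big(\Phi(\vartheta_i)-y\big),
\]
where $\dagger$ denotes the pseudo-inverse of a real-linear map. If $\|\vartheta_0-\vartheta_*\|$ and $\delta$ are at most $n^{-C_1}$ for a large constant $C_1$, the mean value theorem gives
\[
\|\vartheta_{i+1}-\vartheta_*\|\le\tfrac12\|\vartheta_i-\vartheta_*\|+n^C\delta .
\]
Taking $A'$ large proves (i). \qed

\subsection{Proof of Proposition \ref{prop:local}}

We first show that a coarse pairing between two measures with nearly the same image is automatically a fine one.

\begin{lemma}\label{lem:sharpen}
Let $M\le N\le1/\eps$, $\sigma\ge\eps$ and $r+b\le W/2$. Let $\omega$ and $\omega'$ have at most $N$ atoms each, with amplitudes of modulus in $[a_0/2,2]$. Suppose that the support of $\omega$ is $(1-2\eta,N)$-stable, that $\lo{\omega-\omega'}\le\sigma$, and that the measures are $N^{-4}$-paired on $Q_{r+b}$. Then the pairs that meet $Q_r$ make them $N^4\sigma$-close on $Q_r$.
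\end{lemma}

\begin{proof}
Suppose that all pairs meeting $Q_u$ are at distance at most $e\le N^{-4}$, where $u\le r+b$. Consider a pair of atoms $a\delta_s$, $a'\delta_{s'}$ that meets $Q_{u-\ell}$. Choose $F\in\Hs_{1-2\eta}$ with $\|F\|_\infty\le CN$ such that $DF(s)$ is a coordinate vector and $DF=0$ at the other atoms of $\omega$. Put $f=F\phi(\cdot-s)$. At the other atoms of $\omega'$ in $Q_u$ we have $|f|\le CNe^2$, and outside $Q_u$ we have $|f|\le CN\eps^2$. By \eqref{eq:test} and Taylor's formula,
\[
\big|(a'-a)f(s)+a'\langle\nabla f(s),s'-s\rangle\big|\le CN^2(e^2+\sigma).
\]
Using all $d+1$ coordinate vectors gives $|a'-a|+|s'-s|\le e/N+N^3\sigma$. Repeat this argument $i=\lceil L^{\gamma/2}\rceil$ times, each time keeping the smaller of the old and new bounds on the distances. The cube shrinks by $i\ell\le b$, and the final bound is $N^{-i}+2N^3\sigma\le N^4\sigma$.
\end{proof}

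We turn to the proposition. The nominal positions of $\mu$ have tile density at most $\rho_1$. This holds surely in model (J), and in model (P) it fails with probability at most $L^C\exp(-cL^{4/3})$. Condition on such nominal positions and on the amplitudes.

Fix an integer $q$ such that $2\rho_1/q<\eta^d\rho_*$ and $\Omega$ is covered by $q$ translates of $\eta\Omega$. Divide the indices in each tile as evenly as possible among $q$ colors. By Proposition \ref{prop:interp}, with probability at least $1-(q+1)e^{-2L}$, statement (i) holds and each color class is $(\eta,M)$-stable. We work on this event.

Put $\sigma_0=e^{-AL}$ and
\[
\theta=M^{-5},\qquad N=M^{105},\qquad\theta_1=N^{-5}.
\]
We take $A$ so large that $\sigma_0\le\theta_1$. Let $\nu$ be admissible with $\lo{\nu-\mu}\le\sigma_0$. Call an atom of $\mu$ \emph{lost} if no atom of $\nu$ is within distance $\theta$. Call an atom of $\nu$ \emph{spurious} if no atom of $\mu$ is within distance $\theta$. Let $m(r)$ and $m'(r)$ be the numbers of lost and of spurious atoms in $Q_r$.

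\emph{Step 1: there are few spurious atoms.} We claim that
\begin{equation}\label{eq:spurious}
m'(r)\le q\,m(r+b)\qquad(r+b\le W/2).
\end{equation}
Let $Y$ be the set of spurious atoms in $Q_r$, and let $H$ be the Gram matrix of the value functionals at $Y$ on $\Hs_\eta$. For every complex vector $v$, stability and the covering of $\Omega$ give
\[
M^{-2}\|v\|_2^2\le\int_{\alpha\Omega}\Big|\sum_{s\in Y}v_se^{i2\pi\langle\xi,s\rangle}\Big|^2d\xi\le\sum_{i=1}^q\langle HU_iv,U_iv\rangle,
\]
where the $U_i$ are diagonal unitary matrices. Let $V$ be the span of the real eigenvectors of $H$ with eigenvalue at least $M^{-2}/q$. Then $\dim V\ge|Y|/q$, since otherwise some $v\neq0$ would have all $U_iv$ orthogonal to $V$. Each $v\in V$ is the restriction to $Y$ of a function $E_v\in\Hs_\eta$ that depends linearly on $v$ and obeys $\|E_v\|_2\le\sqrt qM\|v\|_2$.

If \eqref{eq:spurious} fails, there is a nonzero $v\in V$ such that $E_v$ vanishes at all lost atoms in $Q_{r+b}$. Normalize it so that $v_s=\|v\|_\infty=1$ for some $s\in Y$. Let $F\in\Hs_\alpha$ be an exact peak at $s$ for the support of $\nu$, with $\|F\|_2\le M$, and put $f=FE_v\phi(\cdot-s)$. Then $\|FE_v\|_\infty\le M^3$ and $|\int f\,d\nu|\ge a_0/2$. An atom of $\mu$ that is not lost lies within $\theta$ of an atom of $\nu$ other than $s$, and $f$ vanishes at the latter. Hence $|\int f\,d\mu|\le CL^{4d}M^3(\theta+\eps^2)$. This contradicts \eqref{eq:test}.

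\emph{Step 2: a short description of a failure.} Suppose that $m(3b)\ge1$. Since $m(r)\le L^{4d}$, there is a positive multiple $r$ of $3b$, with $r=O(b\log L)$, such that $m(r+3b)\le2m(r)$. Let $I$ be the set of indices of the lost atoms in $Q_r$ of the most frequent color. Then $I$ is nonempty and, by \eqref{eq:spurious},
\[
m(r+3b)\le2q|I|,\qquad m'(r+2b)\le2q^2|I| .
\]
The \emph{label} of $(\mu,\nu)$ consists of
\begin{itemize}
\item the radius $r$, the set $I$, and the indices of the lost atoms in $Q_{r+3b}$;
\item the locations of the spurious atoms in $Q_{r+2b}$, rounded to a grid of step $\theta$;
\item the locations $t_i$, $i\in I$, rounded to a grid of step $\theta_1$.
\end{itemize}
The number of possible labels with a given value of $|I|$ is at most $e^{CL|I|}$, where $C$ does not depend on $A$.

\emph{Step 3: each label is very unlikely.} Fix a label and the locations $t_j$, $j\notin I$. Suppose that two pairs $(\mu,\nu)$ and $(\tilde\mu,\tilde\nu)$ as above share these data. We show that their remaining locations $t_i$ and $\tilde t_i$ agree to a precision proportional to $\sigma_0$.

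First, $\nu$ and $\tilde\nu$ are $C\theta$-paired on $Q_{r+2b}$. Indeed, by the label, a spurious atom of $\nu$ in this cube is within $C\theta$ of an atom of $\tilde\nu$. Any other atom of $\nu$ in this cube is within $\theta$ of a point $t_j\in Q_{r+3b}$ that is not lost. Then $j\notin I$, so $\tilde t_j=t_j$, and the label says that this point is within $\theta$ of an atom of $\tilde\nu$. The same holds with the roles exchanged. Both supports are $c/M$-separated, so the correspondence is one to one.

Next, $\lo{\nu-\tilde\nu}\le2\sigma_0+C|I|\theta_1\le M\theta_1$. By Lemma \ref{lem:sharpen}, applied with $M$ in place of $N$, the measures $\nu$ and $\tilde\nu$ are $M^5\theta_1$-close on $Q_{r+b}$. Consequently
\[
\omega=\nu-\sum_{i\in I}a_i\delta_{t_i}\qquad\text{and}\qquad\tilde\omega=\tilde\nu-\sum_{i\in I}a_i\delta_{\tilde t_i}
\]
are $N^{-4}$-paired on $Q_{r+b}$, with $t_i$ paired to $\tilde t_i$. The points $t_i$, $i\in I$, are lost and have the same color. By Lemma \ref{lem:union}, applied with $M^5$ in place of $M$, the support of $\omega$ is $(1-2\eta,N)$-stable. Finally,
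\[
\omega-\tilde\omega=(\nu-\mu)-(\tilde\nu-\tilde\mu),
\]
so that $\lo{\omega-\tilde\omega}\le2\sigma_0$. A second application of Lemma \ref{lem:sharpen} gives
\[
|t_i-\tilde t_i|\le2N^4\sigma_0\qquad(i\in I).
\]
By Fubini's theorem, the probability that some $\nu$ produces the given label is at most $(4N^4\sigma_0/\tau)^{d|I|}$.\footnote{Events defined by the existence of a function or a measure are projections of Borel sets, and hence Lebesgue measurable.}

\emph{Step 4: conclusion.} Summing over labels, the probability that some $\nu$ has $m(3b)\ge1$ is at most
\[
\sum_{i\ge1}\big(e^{CL}\sigma_0^d\big)^i\le e^{-2L}
\]
if $A$ is large. Outside this event, every $\nu$ has $m(3b)=0$, and $m'(2b)=0$ by \eqref{eq:spurious}. Thus $\nu$ and $\mu$ are $\theta$-paired on $Q_{2b}$, and Lemma \ref{lem:sharpen} gives (ii). \qed

\section{Noiseless Recovery in Almost Linear Time}\label{sec:fast}

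Exhaustive search is affordable only when $L$ is small. We use it once, with $L$ a constant. At larger scales we generate candidates by linear algebra and submit them to the test of Section \ref{sec:stab}.

\subsection{Proof of Theorem \ref{thm:main}}

Set $\kappa=7d$ and $J=2\kappa^2$. The \emph{levels} are $L_0,L_0^\kappa,L_0^{\kappa^2},\dots$, where $L_0$ is a large integer constant. Theorem \ref{thm:main} follows from the proposition below. We state it at the origin and apply it at every site.

\begin{proposition}\label{prop:multi}
For each level $L$ there is a procedure that uses $g$ and the outputs of the previous level, if any, and takes $O(L^C)$ operations. There is also an event $\mathcal G_L$ of probability at least $1-\exp(-\log^2L)$, which depends only on the spikes with nominal positions in $Q_{6W}$. On $\mathcal G_L$, the output is $M^4\eps$-close to $\mu$ on $Q_1$ whenever
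\begin{equation}\label{eq:clean}
|g-\psi*\mu|\le\exp(-L^{5/2})\quad\text{at the pixels in }Q_{5W}.
\end{equation}
\end{proposition}

Run the procedures at all sites, up to the first level with $\log^2L\ge3\log n$. This level is at most $\exp(\kappa\sqrt{3\log n})$, so the total cost is $n\exp(C\sqrt{\log n})$. With probability $1-O(n^{-2})$, the event $\mathcal G_L$ holds at every site and $x$ has $O(n)$ spikes per period. By \eqref{eq:decay}, condition \eqref{eq:clean} then holds at every site, even if the data are known only to within $\exp(-L^3)$. Merging the outputs as in Section \ref{sec:polish} gives error at most $M^4\eps\le e^{-L}$. This is smaller than any power of $1/n$. The analysis of the Newton iteration in that section, which also holds with probability $1-O(n^{-2})$, completes the proof. \qed

\subsection{Proof of Proposition \ref{prop:multi}}

At level $L_0$ we use exhaustive search with $\sigma=\eps$, and $\mathcal G_{L_0}$ is the event of Proposition \ref{prop:local}. We now pass from $L$ to $L'=L^\kappa$, marking the parameters of the new level with primes. For the rest of this section, $\mu$ is the part of $x$ with nominal positions in $Q_{6W'}$. Let $\mathcal G_{L'}$ be the event that
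\begin{itemize}
\item[(a)] the conclusions of Proposition \ref{prop:local} hold at level $L'$;
\item[(b)] the nominal positions of $\mu$ have tile density at most $\rho_1$ for the tiles of level $L$, and the support of $\mu$ is $(\alpha,M/2)$-stable;
\item[(c)] $\mathcal G_L$ does not fail at $J+1$ sites of $Q_{4W'}$ with pairwise $\ell_\infty$ distances greater than $12W$.
\end{itemize}
We bound the probability of (b) by Proposition \ref{prop:interp} with $K=4d\kappa$. The events $\mathcal G_L$ at sites as in (c) are independent. So $\mathcal G_{L'}$ fails with probability at most
\[
e^{-L'}+e^{-L}+\big(L^Ce^{-\log^2L}\big)^{J+1}\le\exp(-\log^2L').
\]

Assume $\mathcal G_{L'}$, and assume \eqref{eq:clean} at level $L'$. Since $\mu$ has at most $L^C$ atoms, \eqref{eq:decay} shows that \eqref{eq:clean} holds at level $L$ around every site of $Q_{4W'}$. By (c), the sites of $Q_{4W'}$ where $\mathcal G_L$ fails lie within distance $L^4/2$ of some $J$ sites $v_1,\dots,v_J\in Q_{4W'}$. Merging the outputs of the sites of $Q_{4W'}$ that are farther than this from every $v_i$ gives the input of the following lemma.

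\begin{lemma}\label{lem:fill}
Assume (a), (b), and \eqref{eq:clean} at level $L'$. Let $v_1,\dots,v_J\in Q_{4W'}$ be given. Suppose that we know to within $\eps^{1/2}$ the locations of a set $T_0$ of atoms of $\mu$, which contains every atom in $Q_{4W'}$ at distance at least $L^4$ from all the $v_i$. Then in $L^C$ operations we can compute to within $(\eps')^2$ the locations and amplitudes of a set of atoms of $\mu$ that contains all those in $Q_{2W'}$.
\end{lemma}

The resulting measure passes the test at level $L'$ with tolerance $\eps'$. It is admissible by (a), and the omitted atoms make a negligible contribution to the image on $Q_{W'}$.

The procedure does not know the $v_i$. It tries all $L^{O(1)}$ choices, abandons a choice if the computation breaks down or exceeds its budget, and returns the first candidate that passes the test. By (a), any such candidate is $(M')^4\eps'$-close to $\mu$ on $Q_1$. \qed

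\subsection{Proof of Lemma \ref{lem:fill}}

The unknown atoms could be found by Prony's method if the known ones could be subtracted, but this requires far more precision than $\eps^{1/2}$. We first show that the known atoms can be refined without knowing the others. Put $P=(L')^2$.

\emph{A weight.} Call an atom of $T_0$ a \emph{target} if its initial estimate $s$ lies in $Q_{3W'+1}$ and is at distance at least $L^5$ from all the $v_i$. Fix a target and order the $v_i$ by increasing distance from $s$. With $m_i=(4\kappa+1)^i$, define
\[
E(t)=\phi\Big(\frac{t-s}P\Big)\prod_{i=1}^J\Big(\frac{|t-v_i|}{|s-v_i|}\Big)^{2m_i}.
\]
Then $E\in\B_{\eta/P}$, $E(s)=1$ and $|DE|\le L^C$. Suppose that $|t-v_j|\le L^4$. The ratio $|t-v_i|/|s-v_i|$ is at most $L^{4\kappa}$ for $i<j$, at most $1/L$ for $i=j$, and at most $3$ for $i>j$. Since $m_j\ge1+4\kappa\sum_{i<j}m_i$, we get $|E(t)|\le CL^{-2}$. For $t\notin Q_{4W'}$ we have $|t-s|/P\ge L'/2$, and \eqref{eq:decay} gives $|E(t)|\le\frac12(1+|t|)^{-d-2}$. In particular, $|E|\le1/2$ at every atom of $\mu$ outside $T_0$.

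\emph{Refinement.} For $t_j\in T_0$ put $\Gamma_j(p)=\max(1,|2E(t_j)|)^p$. For $p\le P$, evaluating this expression at any point within $\eps^{1/2}$ of $t_j$ changes it by at most a factor of two. For $p=2,3,\dots,P$ we construct estimates $\hat t_j$ obeying
\begin{equation}\label{eq:invariant}
|\hat t_j-t_j|\le\min\big(\eps^{1/2},\Gamma_j(p)^{-1/2}\big)\qquad(t_j\in T_0).
\end{equation}
The initial estimates satisfy this for $p=2$.

Assume \eqref{eq:invariant} for some $p$. The estimates form an $(\alpha,M)$-stable set. By solving a linear system we compute exact peaks $F_j\in\Hs_\alpha$ for this set, with $\|F_j\|_\infty\le CM$. Put $f=F_jE^p\in\B_{\alpha+\eta}$. At every atom other than $t_j$ we have $|f|\le CM2^{-p}$. For atoms outside $T_0$ this follows from $|E|\le1/2$. For $t_i\in T_0$ it follows from $|F_j(t_i)|\le CM|\hat t_i-t_i|^2$ and \eqref{eq:invariant}.

We evaluate $\int f\,d\mu$ and $\int(t-\hat t_j)f\,d\mu$ by \eqref{eq:quad}, using $g$ at the pixels in $Q_{5W'}$ and omitting the other pixels. The error due to \eqref{eq:clean} is at most $ML^{CP}\exp(-(L')^{5/2})\le2^{-P}$. The omitted pixels contribute at most $ML^C2^{-p}$. The computed values are therefore
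\begin{equation}\label{eq:centroid}
I_0=a_jf(t_j)+O(M^22^{-p}),\qquad I_1=a_jf(t_j)(t_j-\hat t_j)+O(M^22^{-p}).
\end{equation}
Simultaneously for all $j$, we update as follows. Note that $\Gamma_j(p+1)\le\Gamma_j(p)^{3/2}$.
\begin{itemize}
\item If $|2E(\hat t_j)|^p\ge\eps^{-0.6}$, replace $\hat t_j$ by $\hat t_j+\operatorname{Re}(I_1/I_0)$. Here $\Gamma_j(p)\ge\frac12\eps^{-0.6}$ and $|f(t_j)|\ge2^{-p-1}\Gamma_j(p)$. By \eqref{eq:centroid}, the new error is at most
\[
M^3/\Gamma_j(p)\le\min\big(\eps^{1/2},\Gamma_j(p)^{-3/4}\big).
\]
\item Otherwise keep $\hat t_j$. Here $\Gamma_j(p)\le2\eps^{-0.6}$, so $\eps^{1/2}\le\Gamma_j(p)^{-3/4}$.
\end{itemize}
In both cases \eqref{eq:invariant} holds for $p+1$.

For the target, $\Gamma_j(P)\ge2^{P-1}$. So its location is known to within $2^{1-P/2}$. By \eqref{eq:centroid} with $p=P$, the number $I_0/E(\hat t_j)^P$ gives its amplitude to within $M^32^{-P/2}$. Both errors are less than $e^{-P/3}$. We repeat the construction for each target, starting again from the initial estimates.

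\emph{The remaining atoms.} Let $\omega$ be $\mu$ with the targets removed. By subtraction we know $\psi*\omega$ to within $e^{-P/4}$ at the pixels in $Q_{5W'}$. The atoms of $\omega$ in $Q_{3W'}$ lie within $2L^5$ of the $v_i$, so by (b) there are at most $m=L^{6d}$ of them. Since $J$ is a constant, we can choose $r\in[2W',\frac52W']$ such that $\partial Q_r$ is at distance at least $cW'$ from the $v_i$. It is then at distance at least $cW'/2$ from every atom of $\omega$.

Because $\hat\psi=1$ near the origin, \eqref{eq:quad} also holds for polynomials $f$ and compactly supported measures. Summing only over the pixels in $Q_r$, we obtain all moments of $\omega|_{Q_r}$ of degree at most $2m+1$. By \eqref{eq:decay}, the error is at most $L^{Cm}e^{-P/4}\le e^{-P/5}$. We finish with a crude form of Prony's method, proved in Appendix \ref{app:prony}.

\begin{lemma}\label{lem:prony}
Let $N\ge m\ge2$. Consider a measure with at most $m$ atoms, which lie in $Q_N$, are $1/N$-separated, and have amplitudes of modulus in $[1/N,1]$. Given its moments of degree at most $2m+1$ to within $e\le N^{-Cm}$, one can compute its locations and amplitudes to within $N^{Cm}e$. The number of operations is polynomial in $m$ and $\log(1/e)$.
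\end{lemma}

Take $N=M^2$. Since $m\log N=O(L^{6d+1})$ and $P=L^{14d}$, the error is at most $e^{-P/6}\le(\eps')^2$. We return these atoms together with the targets. \qed

\section{Above the Threshold}\label{sec:conv}

This section proves Theorem \ref{thm:converse}. Let $\mathcal P$ be the space of $f_c$-periodic functions in $\B_1$, which has real dimension $n$. The data of a real signal are a linear functional on $\mathcal P$. The derivatives of the data with respect to $a_j$ and $t_j$ are the functionals $F\mapsto F(t_j)$ and $F\mapsto a_j\nabla F(t_j)$.

Take $\rho'<\rho_*$, and apply Lemma \ref{lem:periodic} with $\ell_1=f_c$ and some $\beta<1$. Multiply the peak at $s$ by linear combinations of $1$ and the functions $\sin(2\pi(t-s)_i/f_c)$. The products lie in $\mathcal P$, so the values and gradients at these $\lceil\rho'f_c^d\rceil$ points are linearly independent on $\mathcal P$. Their common kernel has dimension at most $((d+1)(\rho_*-\rho')+o(1))f_c^d$. As long as this kernel is nontrivial, a suitable additional point lowers its dimension. If $\rho'$ is close to $\rho_*$, we obtain $N-1$ points whose values and gradients span the dual of $\mathcal P$. By analyticity, almost every set of $N-1$ points has this property.

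Thus for almost every signal and every $j$, the differential of the data with respect to the spikes other than the $j$th is onto. The implicit function theorem gives the first claim. It also follows that the map sending a signal to $(t_j,y)$ is a submersion almost everywhere, so preimages of null sets are null. The set of pairs $(s,y)$ such that $s$ belongs to the list assigned to $y$ is null. This gives the second claim. \qed

\section{Discussion}\label{sec:disc}

We have shown that randomly placed point sources can be super-resolved until their parameters use up the measurements, in every dimension $d\ge2$ and for every symmetric convex aperture. The threshold depends only on the volume of the aperture. A minimum separation matters only through the density it permits.

\subsection{Improvement}

Our algorithms are not practical, because the exhaustive search at the first level makes the constants enormous. We also do not obtain polynomial time and polynomial noise tolerance together when every spike has to be recovered. Theorem \ref{thm:main} needs $n^{o(1)}$ accurate digits, while Theorem \ref{thm:noise}(i) needs $O(\log n)$ digits but quasi-polynomial time. It would be interesting to close this gap, and to know how near to $\rho_*$ a simple method can get.

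\subsection{Extensions}

The density $\rho_*$ is sharp for positive amplitudes, for real amplitudes, and for guarantees that cover all complex amplitudes. If the phases are themselves random, the data contain $2n$ real numbers, and counting suggests the larger threshold $2n/(d+2)$. We have not proved this. The worst-case diffraction limit also remains unknown. The example in the introduction shows that it is at least $1.157\lambda_c$ for a circular aperture, and hence strictly larger than the limit for jittered sources.

\appendix

\section{Proof of Lemma \ref{lem:ball}}\label{app:ball}

We use Cartan's minimum modulus theorem \cite[Ch.~I, Theorem 11]{Levin} in the following form. If $\varphi$ is analytic on $|\zeta|\le6$, $\varphi(0)=1$ and $|\varphi|\le e^H$, then for $0<\lambda\le1/2$ the set $\{\zeta\in[0,1]:|\varphi(\zeta)|<\lambda^{CH}\}$ has length at most $\lambda$.

Normalize $f(w^*)=1$. Put $w_s=w+s(w^*-w)$, $s_0=p\tau/(4NR)$ and $\lambda=ps_0/2$. For each $w$, the set of $s\in[0,s_0]$ with $|f(w_s)|<\lambda^{CH}$ has length at most $\lambda$. By Fubini's theorem, there is a fixed $s\in[0,s_0]$ for which this inequality has probability at most $p/2$.

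The coordinates of $w_s$ are independent and uniform on intervals whose endpoints have moved by at most $sR$. The laws of $w_s$ and $w$ are therefore within total variation distance $2NsR/\tau\le p/2$. Hence $\mathbb P(|f(w)|<\lambda^{CH})\le p$. Finally, $\lambda\ge(p\tau/(NR))^5$. \qed

\section{Proof of Lemma \ref{lem:prony}}\label{app:prony}

The argument is the standard matrix pencil form of Prony's method; see \cite{KPRO} for background. Let $V$ be the matrix of the monomials of degree at most $m$ evaluated at the atoms $s$, with one column per atom. The Lagrange polynomials
\[
\prod_{s'\ne s}\Big(1-\frac{\langle t-s,s'-s\rangle}{|s'-s|^2}\Big)
\]
have coefficients bounded by $N^{Cm}$. So $V$ has full column rank, with singular values in $[N^{-Cm},N^{Cm}]$.

The moments determine $H_0=V\operatorname{diag}(a_s)V^T$ and $H_i=V\operatorname{diag}(a_ss_i)V^T$, $1\le i\le d$. The nonzero singular values of $H_0$ are at least $N^{-Cm}$. Thresholding them gives the number of atoms and an orthonormal basis $U$ of a space within $N^{Cm}e$ of the range of $V$. Then $S=U^*V$ and its inverse have norm at most $N^{Cm}$, and we can compute
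\[
X_i=(U^*H_i\bar U)(U^*H_0\bar U)^{-1}=S\operatorname{diag}(s_i)S^{-1}
\]
to within $N^{Cm}e$.

For two distinct atoms, Lagrange interpolation shows that $|\sum_i(s_i-s_i')u^{i-1}|<N^{-C}$ for at most $d-1$ integers $u\in[1,dm^2]$. Hence, for some such $u$, the eigenvalues of $\sum_iu^{i-1}X_i$ are $N^{-C}$-separated. We find a suitable $u$ by trying all of them. The eigenvectors of this matrix diagonalize every $X_i$, and by perturbation theory for simple eigenvalues they are obtained to within $N^{Cm}e$. This gives the locations. The amplitudes follow by least squares with the matrix $V$. \qed

\end{document}
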